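# Fixation of a beneficial mutant in a highly connected population: The complete graph is optimal for death–Birth updating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Moran process with death–Birth updating on a directed, weighted graph, started from one uniformly placed mutant of fitness $r>1$. Numerical work of Hindersin and Traulsen suggested that almost every graph lowers the fixation probability of this mutant below its well-mixed value, although amplifiers were later found.

We prove that, for every $r>1$, the complete graph is the unique maximizer of the fixation probability among all graphs of the same size whose minimum in-degree exceeds a constant depending only on $r$. The result extends to weighted graphs and includes a lower bound on the gap. It confirms the prediction of Hindersin and Traulsen for beneficial mutants on large random graphs.

By coupling finite demes through rare migration, we also show that, for weighted graphs, the threshold must diverge as $r\downarrow1$.

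## 1 Introduction

Whether spatial structure helps or hinders a beneficial mutation is an old question of population genetics. Evolutionary graph theory [10] addresses it by placing one individual at each vertex of a graph and comparing the fixation probability with that of the complete graph $K_n$. A graph that does better is called an amplifier. The answer depends strongly on the order of births and deaths.

When birth comes first (Birth–death updating), amplifiers are plentiful, and the fixation probability can be arbitrarily close to $1$ [6].

When death comes first (death–Birth updating), they are hard to find. Hindersin and Traulsen [7] computed fixation probabilities on random graphs with up to 14 vertices and found no amplifier. They expected their findings to extend to much larger graphs. Allen et al. [2] then exhibited weighted amplifiers, and asked why such graphs are so rare. Further examples appear in [12, 14].

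The general bounds available do not answer this question. Tkadlec et al. [15] proved that the fixation probability never exceeds $r/(r+1)$, whereas the well-mixed value tends to $1-1/r$. They also proved that a graph with a missing edge stops amplifying when $r>2n^2$. On random graphs, asymptotic estimates were obtained by Adlam and Nowak [1] for Birth–death updating, and by Frieze and Pegden [5] for both rules. Estimates with error $o(1)$ do not determine the sign of the difference with $K_n$, which is itself very small.

In this article we determine this sign for every graph in which each site has sufficiently many potential parents. We assume no symmetry, regularity or expansion, and the number of parents required does not grow with $n$.

The proof has two parts. In the first, we bound the extinction probability from below by a change of measure towards a voter model with killing, whose moments solve closed equations. This treats all graphs except those very close to $K_n$. In the second, we treat these by a perturbation of the exact martingale of $K_n$.

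Section 2 sets up the model and Section 3 states the main result. Section 4 shows, with weakly coupled demes, that its hypothesis cannot be removed. Section 5 presents the three estimates on which the result rests, and all remaining proofs are gathered in Section 6.

## 2 Modeling assumptions

Let $G$ be a strongly connected directed graph on $n$ vertices, without loops, with edge weights $w_{uv}\ge0$. We set
$$P_{vu}=\frac{w_{uv}}{\sum_{u'}w_{u'v}},$$
so that $P$ is a stochastic matrix with zero diagonal. Residents have fitness $1$ and mutants have fitness $r=1+s>1$.

- **Death.** Each individual dies at rate $1$.
- **Birth.** The vacant site $v$ is filled at once by an offspring of $u$, chosen with probability proportional to $P_{vu}$ times the fitness of $u$.

The state is the set $S$ of mutants. We write $\eta$ for its indicator vector, $k=|S|$ and $x=P\eta$. A vertex $v\notin S$ joins $S$ at rate $r\varphi(x_v)$, and a vertex $v\in S$ leaves it at rate $\psi(x_v)$, where
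$$\varphi(x)=\frac{x}{1+sx},\qquad \psi(x)=\frac{1-x}{1+sx}.$$
We denote the generator by $\mathcal L$ and the extinction probability from $S$ by $F(S)$, with $F_u=F(\{u\})$. The fixation probability is $\rho(G)=1-\frac1n\sum_uF_u$. It is known [8] that
$$\rho(K_n)=\Big(1-\frac1n\Big)\frac{1-1/r}{1-r^{1-n}},\qquad\text{so that}\qquad 1-\rho(K_n)\le\frac{1+s/n}{r}.\tag{2.1}$$

We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the Frobenius norm of a matrix or array, and $\|\cdot\|_{\rm op}$ for the operator norm. Let $J$ be the all-ones matrix, and let $\bar P=(J-I)/(n-1)$ be the matrix of $K_n$. We set
$$\varepsilon=\max_{v,u}P_{vu},\qquad \Delta=P-\bar P,\qquad \delta=\|\Delta\|^2,\qquad \gamma=\Delta^{T}\mathbf 1=P^T\mathbf 1-\mathbf 1 .$$
For an unweighted graph with in-degrees $d_v$, we have $\varepsilon=1/\min_v d_v$ and $\delta=\sum_v\big(\frac1{d_v}-\frac1{n-1}\big)$.

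Throughout, $c$ and $C$ denote positive constants that depend only on $r$ and may change from line to line.

## 3 Highly connected populations

Our only hypothesis is that no site relies heavily on a single neighbor.

**Assumption A.** $\varepsilon\le\varepsilon_0$, where $\varepsilon_0\in(0,1/4]$ is a sufficiently small constant depending only on $r$.

Since $\varepsilon\ge1/(n-1)$, this assumption also allows us to take $n$ large.

**Theorem 3.1.** *For every $r>1$ there exist $\varepsilon_0,c>0$ such that, under Assumption A,*
$$\rho(G)\le\rho(K_n)-c\,\frac{\delta}{n}.$$
*In particular $\rho(G)\le\rho(K_n)$, with equality only if $P=\bar P$.*

By (2.1), $\rho(K_n)<1-1/r$ as soon as $r^{n-1}>n$. For these graphs, the bound $r/(r+1)$ of [15] is therefore replaced by the optimal bound $1-1/r$. For unweighted graphs the theorem reads as follows.

**Corollary 3.1.** *For every $r>1$ there is $d_0$ such that every unweighted graph $G\ne K_n$, directed or not, with minimum in-degree at least $d_0$ satisfies $\rho(G)<\rho(K_n)$.*

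If $np\ge(1+a)\log n$ for a fixed $a>0$, then with high probability the random graph $G(n,p)$ is connected and its minimum degree tends to infinity [3]. This gives the next statement.

**Corollary 3.2 (Random graphs).** *Fix $r>1$ and $a>0$. If $np\ge(1+a)\log n$ and $n^2(1-p)\to\infty$, then $\rho(G(n,p))<\rho(K_n)$ with probability tending to $1$.*

**Remark 3.1.** The definition of a suppressor in [7] also requires the reverse inequality for $r<1$. We make no claim about deleterious mutants.

## 4 Weakly coupled demes

We now show that Assumption A is needed. When demes exchange migrants rarely, each deme is monomorphic most of the time and behaves as one individual of a larger Moran model, whose rates involve within-deme fixation probabilities. This reduction goes back to Slatkin [13]; see [9, Proposition 3.1] for a general formulation. We apply it to a variant of the Star of Islands of [2] in which the hub has very light edges.

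**Proposition 4.1.** *Let $m\ge2$ and $r^{m-1}<m$. There are arbitrarily large undirected weighted graphs with $\varepsilon\le1/(m-1)$ and $\rho(G)>1-1/r>\rho(K_n)$.*

For small $s$ the condition holds with $m=\lfloor s^{-1}\log(1/s)\rfloor$. Hence any admissible $\varepsilon_0$ is at most $(1+o(1))\,s/\log(1/s)$ as $s\to0$. We do not know whether this order is sharp.

## 5 Three estimates

### 5.1 A change of measure

Conditioning a branching process with birth rate $r$ and death rate $1$ on extinction exchanges the two rates. As a spatial counterpart we use the *killed voter model*, in which $v\notin S$ joins $S$ at rate $x_v$ and $v\in S$ leaves at rate $r-x_v$. For this model started from $\{u\}$, we write
$$[f]_u=\mathbb E_u\int_0^\infty f(S_t)\,dt .$$
We also set
$$T(S)=\sum_vx_v^2(x_v+\eta_v),\qquad y=(r-P^T)^{-1}\gamma .$$
Since $(r-P)^{-1}\mathbf 1=\mathbf 1/s$ and $\sum_u\gamma_u=0$, we have $\sum_uy_u=0$.

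**Proposition 5.1.** *If $\varepsilon\le1/4$, then for every vertex $u$,*
$$-\log(rF_u)\le sy_u+R_u,\qquad\text{where}\quad R_u=s^2\big[\eta\cdot x-|x|^2\big]_u+C[T]_u .$$

The term $y_u$ carries the heterogeneity of the graph. It can be very large, but it disappears on averaging over $u$.

### 5.2 Far from and near the complete graph

**Proposition 5.2.** *Under Assumption A, $\rho(K_n)-\rho(G)\ge c\,\delta/n-C/n^2$.*

**Proposition 5.3.** *Let $C_1$ be a constant depending only on $r$. If $\delta\le C_1/n$ and $n$ is large enough, then $\rho(K_n)-\rho(G)\ge c\,\delta/n$.*

Theorem 3.1 follows by taking $C_1=2C/c$, with the constants of Proposition 5.2, and decreasing $\varepsilon_0$ if necessary.

## 6 Proofs

### 6.1 Proof of Proposition 4.1

Take $L$ islands, each a copy of $K_m$ with unit weights. Take a hub $K_M$, with $M\ge m$, whose edges have weight $\lambda(m-1)/(M-1)$. Join every island vertex to every hub vertex with weight $\omega$. For small $\omega$ we have $\varepsilon\le1/(m-1)$.

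Let $\omega\to0$, the other parameters being fixed. When all demes are monomorphic, all rates are $O(\omega)$. After one vertex has changed type, its deme evolves as an isolated complete graph up to errors $O(\omega)$. With probability $1-O(\omega)$, it becomes monomorphic before any other deme changes. The chain of successive monomorphic configurations therefore has converging transition probabilities. The limiting chain is absorbed almost surely, so the absorption probabilities converge too.

Set $b_j=r\rho(K_j)$ and $d_j=r^{-j}b_j$. By the formula in (2.1), $d_j$ equals $1/r$ times the fixation probability on $K_j$ of a mutant of fitness $1/r$. Up to a common factor, the limiting rates are as follows.

- Each mutant island converts a resident hub at rate $b_M$.
- Each resident island converts a mutant hub at rate $d_M$.
- A mutant hub converts each resident island at rate $\lambda b_m$.
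- A resident hub converts each mutant island at rate $\lambda d_m$.

The numbers
$$z_I=r^{-m}\frac{\lambda b_m+d_M}{b_M+\lambda d_m},\qquad z_H=\frac{r^{-m-M}}{z_I}$$
satisfy
$$b_M(z_H-1)+\lambda d_m(z_I^{-1}-1)=0,\qquad \lambda b_m(z_I-1)+d_M(z_H^{-1}-1)=0.$$
Thus $z_I^{\,i}z_H^{\,j}$ is a martingale, where $i$ counts the mutant islands and $j$ indicates a mutant hub. As $\lambda\to0$, we have $z_I\to r^{-m-M}$. For small $\lambda$, one mutant island therefore takes over with probability $(1-z_I)/(1-z_I^Lz_H)\ge1-z_I$. Hence
$$\lim_{\omega\to0}\rho(G)\ge\frac{Lm}{Lm+M}\,\rho(K_m)\,(1-z_I).$$
Choosing $M$ large, then $\lambda$ small and $L$ large, makes the right side arbitrarily close to $\rho(K_m)$. By (2.1), $\rho(K_m)>1-1/r$ exactly when $r^{m-1}<m$. ∎

### 6.2 Proof of Proposition 5.1

We use the classical relative entropy bound for jump processes (see [4]). It cannot be applied directly to the killed voter model. That model can remove a mutant with $x_v=1$, which the Moran process cannot do. We therefore prune some births.

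**Step 1. The pruned model.** Let $\chi(x)=\min(1,2(1-x))$ and $\Pi(S)=\prod_{v\in S}\chi(x_v)$. In the pruned model, $v\notin S$ joins at rate $x_v\pi_v$, where $\pi_v=\Pi(S\cup v)/\Pi(S)\le1$. A vertex $v\in S$ leaves at rate $r-x_v$.

Started from $\{u\}$, this model stays in $\{\Pi>0\}$. On this set every mutant has $x_v<1$, so $F>0$. We write $[f]'_u$ for the time integrals of the pruned model.

The standard monotone coupling [11] keeps the pruned set inside the unpruned one. Hence $[f]'_u\le[f]_u$ for increasing $f$. In the unpruned model $\eta$ has drift $(P-r)\eta$, so that
$$[\eta]_u=(r-P)^{-1}e_u,\qquad s[k]_u-1=y_u .\tag{6.1}$$
In particular, both models die out in finite expected time.

Let $\Lambda=\sum_{v\notin S}x_v(1-\pi_v)$ be the rate of pruned births. We have
$$1-\pi_v\le 1-\chi(x_v)+\sum_{i\in S}\Big(1-\frac{\chi(x_i+P_{iv})}{\chi(x_i)}\Big).$$
The $i$-th summand vanishes unless $x_i>1/4$. It is at most $P_{iv}/(1-x_i)$, because $\chi(x)/(1-x)$ is nondecreasing. Since $\sum_{v\notin S}P_{iv}=1-x_i$, we obtain
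$$\Lambda\le\#\{v:x_v>1/4\}\le64\,T.\tag{6.2}$$

**Step 2. The entropy bound.** For a transition $S\to S'$, let $q$ and $p$ be its rates in the pruned model and in the Moran process. Let $a=F(S')/F(S)$. We have $q\log a\le q\log(q/p)-q+pa$, and $\sum_{S'}p(a-1)=0$ because $F$ is harmonic. Dynkin's formula for $\log F$ gives
$$-\log F_u\le\Big[\sum_{S'}\big(q\log(q/p)-q+p\big)\Big]'_u .$$
We add $q\log r$ to each birth term and subtract it from each death term. Deaths outnumber births by exactly one, so the resulting expression bounds $-\log(rF_u)$.

With $x=x_v$, the birth term at $v$ becomes
$$q\log\pi_v+q\log(1+sx)-q+r\varphi(x)\le q\log\pi_v+sx-s^2x^2+x(1-\pi_v)+Cx^3 .$$
The death term becomes $-q\log\chi(x)+\ell(x)$, where
$$\ell(x)=(r-x)\log\frac{(r-x)(1+sx)\chi(x)}{r(1-x)}-(r-x)+\psi(x).$$
The function $\ell$ is bounded on $[0,1)$ and smooth on $[0,1/2]$, with $\ell(0)=-s$ and $\ell'(0)=rs$. Therefore $\ell(x)\le-s+rsx+Cx^2$.

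The terms $q\log\pi_v$ and $-q\log\chi(x_v)$ together make a nonpositive contribution. Indeed, $\log\Pi$ vanishes at $\{u\}$ and at $\emptyset$. It changes by $\log\pi_v$ at a birth, and by at least $-\log\chi(x_v)$ at a death. Summing the remaining terms gives
$$-\log(rF_u)\le\Big[s\Big(\sum_vx_v-k\Big)+s^2\big(\eta\cdot x-|x|^2\big)+CT+\Lambda\Big]'_u .\tag{6.3}$$

**Step 3. Removing the pruning.** Dynkin's formula for $k$ in the two models gives
$$\Big[\sum_vx_v-rk\Big]_u=-1=\Big[\sum_vx_v-rk-\Lambda\Big]'_u .$$
Let $g=[k]_u-[k]'_u\ge0$. Using (6.1), we get
$$\Big[\sum_vx_v-k\Big]'_u=y_u-sg+[\Lambda]'_u,\qquad \Big[\sum_vx_v\Big]_u-\Big[\sum_vx_v\Big]'_u\le rg .$$
For $0\le x'\le x$ we have $x^2-x'^2\le(x-x')/r+2rx^3$, as one sees by comparing $x$ with $1/(2r)$. The coupling then gives
$$[|x|^2]'_u\ge[|x|^2]_u-g-2r[T]_u.$$
When we substitute in (6.3), the two terms $s^2g$ cancel. We conclude by (6.2), since $\eta\cdot x$ and $T$ are increasing. ∎

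### 6.3 Proof of Proposition 5.2

**Step 1. Moment equations.** For a nonempty set $A$, let $h(A)=s\sum_u\big[\prod_{i\in A}\eta_i\big]_u$. By (6.1), $h=1$ on singletons. For $|A|\ge2$, Dynkin's formula gives the usual voter model equations [11]:
$$r|A|\,h(A)=\sum_{i\in A}\sum_vP_{iv}\,h\big((A\setminus i)\cup v\big).\tag{6.4}$$
We also write $h$ for the matrix $h_{ij}=h(\{i,j\})$, and $h^\circ=h-I$. Set
$$X=\operatorname{tr}(PhP^T),\qquad Y=\operatorname{tr}(Ph),$$
$$\Theta=\sum_{v,i,j,l}P_{vi}P_{vj}P_{vl}\,h(\{i,j,l\})+\sum_{v,i,j}P_{vi}P_{vj}\,h(\{v,i,j\}).$$
Then
$$\mathcal G:=-\frac1s\sum_uR_u=X-Y-C\Theta.$$
By Proposition 5.1 and $e^{-z}\ge1-z$, we have $r(1-\rho(G))\ge1+s\mathcal G/n$. With (2.1), this yields
$$\rho(K_n)-\rho(G)\ge\frac{s}{rn}(\mathcal G-1).\tag{6.5}$$

Let $U_t=e^{t(P-r)}$ and $\theta_i=(Ph^\circ)_{ii}$. Equation (6.4) for pairs reads $2rh-Ph-hP^T=2\operatorname{diag}(r-\theta_i)$. Hence, entrywise,
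$$h=2\int_0^\infty U_t\operatorname{diag}(r-\theta_i)\,U_t^T\,dt\ \le\ h_0:=2r\int_0^\infty U_tU_t^T\,dt .$$
Define $X_0$ and $Y_0$ from $h_0$ in the same way as $X$ and $Y$. Then
$$Y\le Y_0,\qquad X_0-X=2\sum_i\theta_i\int_0^\infty|PU_te_i|^2\,dt .\tag{6.6}$$

**Step 2. The leading term.** Let $E=P-J/n$ and $\kappa=\|E\|$, so that $\kappa^2=\|P\|^2-1=\delta+\frac1{n-1}$. We claim that
$$Y_0\le X_0/r,\qquad X_0\ge r/s+c\kappa^2 .\tag{6.7}$$

We have
$$X_0=2r\int_0^\infty\|PU_t\|^2dt,\qquad Y_0=2r\int_0^\infty\operatorname{Re}\operatorname{tr}(PU_tU_t^*)\,dt,\qquad PU_t=\dot U_t+rU_t.$$
We compute in a unitary basis that makes $P$ triangular. An off-diagonal entry $f$ of $U_t$ vanishes at $0$ and at $\infty$, so
$$\int\operatorname{Re}\big((\dot f+rf)\bar f\big)=r\int|f|^2\le\frac1r\int|\dot f+rf|^2 .$$
An eigenvalue $\lambda$ with real part $a$ contributes $r|\lambda|^2/(r-a)$ to $X_0$. It contributes $a+a^2/(r-a)$ to $Y_0$. The numbers $a$ sum to $\operatorname{tr}P=0$, and the first inequality follows.

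For the second inequality, write $PU_t=e^{-st}J/n+U_tE$. The two terms are orthogonal because $E\mathbf 1=0$. Thus
$$X_0=\frac rs+2r\int_0^\infty\|U_tE\|^2dt .\tag{6.8}$$
If $\|P\|^2\le2r/s$, then $\|U_tE\|\ge e^{-Ct}\kappa$, which suffices. Otherwise, the entrywise bound $U_t\ge e^{-rt}I$ gives $X_0\ge\|P\|^2\ge r/s+\kappa^2/2$.

**Step 3. Errors for small $\varepsilon$.** Evaluating (6.4) at a largest entry of $h^\circ$ gives $h^\circ_{ij}\le\varepsilon/s$. Thus $\theta_i\le\varepsilon/s$, and $X_0-X\le C\varepsilon X_0$.

Next, let $M$ be the maximum of $h(\{i,j,l\})/(h_{ij}+h_{il}+h_{jl})$ over distinct $i,j,l$. We apply (6.4) at a maximizing triple, and then to its three pairs. This gives $3rM\le(2r+1)M+2\varepsilon$, so $M\le2\varepsilon/s$.

In $\Theta$, the terms with a repeated index carry an extra factor $P_{vi}\le\varepsilon$. Therefore $\Theta\le C\varepsilon(X+Y)\le C\varepsilon X_0$. By (6.6) and (6.7),
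$$\mathcal G\ge(s/r-C\varepsilon)X_0\ge(1-C\varepsilon)(1+c\kappa^2).\tag{6.9}$$

**Step 4. Errors for small $\kappa$.** Suppose that $\kappa\le\min(1,s/2)$. Then $\|P\|_{\rm op}\le1+s/2$ and $\|U_t\|_{\rm op}\le e^{-st/2}$.

The matrix $Q=h_0-I-J/(sn)$ solves $2rQ-PQ-QP^T=E+E^T$, so $\|Q\|\le C\kappa$. Moreover,
$$P_{ij}\le\frac1n+|E_{ij}|,\qquad 0\le h^\circ_{ij}\le\frac1{sn}+|Q_{ij}|.$$
Let $p_i$ be the largest of three Euclidean norms: those of row $i$ of $P$, column $i$ of $P$, and row $i$ of $h^\circ$. With $\zeta=1/n+\kappa^3$, we obtain
$$\sum_ip_i^4\le C\zeta,\qquad\sum_{i,j}(P_{ij}+h^\circ_{ij})^3\le C\zeta .$$
Since $\theta_i\le p_i^2$ and $U_t$ commutes with $P$, (6.6) gives $X_0-X\le C\sum_ip_i^4\le C\zeta$.

Up to constant factors, the terms of $\Theta$ with a repeated index are $\sum P_{vi}^3$, $\sum P_{vi}^2h^\circ_{vi}$ and
$$\sum_{v,i,j}P_{vi}^2P_{vj}h^\circ_{ij}\le\sum_{v,i}P_{vi}^2\,\frac{p_v^2+p_i^2}{2}\le\sum_ip_i^4 .$$
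All three are at most $C\zeta$.

For the other terms, let $h_3$ be the array equal to $h(\{i,j,l\})$ on distinct triples and to zero elsewhere. By (6.4), $3rh_3$ is entrywise at most the sum of $P$ acting on each of its three indices and of six permuted copies of the array $(P_{ij}h^\circ_{jl})$. Hence
$$\|h_3\|^2\le C\sum_jp_j^4\le C\zeta.$$
In $\Theta$, the array $h_3$ is paired with the arrays $(P_{vi}P_{vj})_{v,i,j}$ and $(\sum_vP_{vi}P_{vj}P_{vl})_{i,j,l}$. Their squared norms are at most $\sum_v p_v^4$ and $\sum_{v,v'}(PP^T)_{vv'}^3$, respectively. Both are at most $C\zeta$, since $PP^T=J/n+EE^T$. Thus $\Theta\le C\zeta$, and
$$\mathcal G\ge1+c\kappa^2-C(1/n+\kappa^3).\tag{6.10}$$

Choose $\kappa_0$ so small that (6.10) gives $\mathcal G\ge1+c\kappa^2-C/n$ for $\kappa\le\kappa_0$. Then choose $\varepsilon_0$ so small that (6.9) gives $\mathcal G\ge1+c\kappa^2$ for $\kappa>\kappa_0$. Since $\kappa^2\ge\delta$, (6.5) concludes the proof. ∎

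### 6.4 Proof of Proposition 5.3

We now have $\kappa^2\le C/n$ and $|\gamma|\le\sqrt{n\delta}\le C$. Every column of $P$ has norm at most $Cn^{-1/2}$, and $\|P\|_{\rm op}\le1+s/2$. We distinguish three cases.

#### Case 1: $|\gamma|\ge n^{-1/5}$

We have $c|\gamma|\le|y|\le C$. We also have $|R_u|\le Cb_u$, where $b_u=[\eta\cdot x+|x|^2]_u$. By (6.7) and (6.8), $\sum_ub_u=(X+Y)/s\le C$.

Fix $u$. The diagonal of the matrix $[\eta\eta^T]_u$ is the vector $g=(r-P)^{-1}e_u$, and $|g|\le C$. As in (6.4), its off-diagonal part $\Omega$ satisfies, entrywise,
$$2r\Omega\le P\Omega+\Omega P^T+P\operatorname{diag}(g)+\operatorname{diag}(g)P^T.$$
Thus $\|\Omega\|\le Cn^{-1/2}$, and
$$b_u\le\|P+P^TP\|\,\|\Omega\|+\sum_i|Pe_i|^2g_i\le Cn^{-1/2}.$$
It follows that $\sum_uR_u^2\le Cn^{-1/2}$.

On bounded intervals we have $e^{-z}\ge1-z+cz^2$. Proposition 5.1 and (6.10) then give
$$r(1-\rho(G))\ge1+\frac sn+\frac{c|\gamma|^2-Cn^{-1/2}}{n}.$$
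By (2.1), $\rho(K_n)-\rho(G)\ge cn^{-7/5}\ge c\delta/n$.

#### Case 2: $|\gamma|<n^{-1/5}$ and $\delta\ge n^{-20}$

Here we work with the Moran process itself, started from a uniform vertex. Let $k_0=\lceil\log^2n\rceil$, and let $\tau$ be the first time at which $k\in\{0,k_0+1\}$. Set
$$\langle f\rangle=\mathbb E\int_0^\tau r^{-|S_t|}f(S_t)\,dt,\qquad \mathcal Af=r^k\mathcal L(r^{-k}f).$$
With $\nabla_vf=f(S\cup v)-f(S\setminus v)$ and $W=\sum_{v\in S}\psi(x_v)-\sum_{v\notin S}\varphi(x_v)$, we have
$$\begin{aligned}\mathcal Af&=\sum_{v\notin S}\varphi(x_v)\big(f(S\cup v)-rf(S)\big)+\sum_{v\in S}\psi(x_v)\big(rf(S\setminus v)-f(S)\big)\\&=\sum_{v\notin S}\varphi(x_v)\nabla_vf-r\sum_{v\in S}\psi(x_v)\nabla_vf+sWf .\end{aligned}\tag{6.11}$$
If $f(\emptyset)=0$ and $|f|\le n$, Dynkin's formula gives
$$\langle\mathcal Af\rangle=-\frac1{rn}\sum_uf(\{u\})+O(n^{-30}).\tag{6.12}$$

Let $\mu(S)=1+sk/n$. The function $F+(1-F)r^{1-n}$ is harmonic and nonnegative, and it agrees with $r^{-k}\mu$ at $\emptyset$. At $k=1$ we have $r^{-k}\mu=1-(1-r^{1-n})\rho(K_n)$. Stopping at $\tau$ yields
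$$(1-r^{1-n})\big(\rho(K_n)-\rho(G)\big)\ge\langle\mathcal A\mu\rangle-O(n^{-30}).\tag{6.13}$$
Set $\sigma^2=\delta+|\gamma|^2$, so that $n^{-20}\le\sigma^2\le2n^{-2/5}$. It suffices to show that $\langle\mathcal A\mu\rangle\ge c\sigma^2/n$.

We introduce the notation
$$\xi=\Delta\eta,\qquad\xi'=\Delta^T\eta,\qquad\Gamma=\gamma\cdot\eta=\sum_v\xi_v,\qquad D=\eta\cdot\xi,\qquad\Xi=\sum_{v\in S}\xi_v^2,$$
$$z_u=\gamma_u^2+|\Delta e_u|^2+|\Delta^Te_u|^2,\qquad Z=z\cdot\eta\le\sum_uz_u\le2\sigma^2 .$$
Let $\varphi_k=\varphi(\frac{k}{n-1})$ and $\psi_k=\psi(\frac{k-1}{n-1})$. These are the values taken on $K_n$, and $x_v$ differs from the corresponding argument by $\xi_v$.

The symbol $\tilde O$ hides constants and powers of $\log n$, uniformly for $k\le k_0+1$. We have $x_v=\tilde O(n^{-1/2})$. Each of $\Gamma$, $D$, $|\xi|$ and $|\xi'|$ is $\tilde O(\sqrt Z)$. Moreover,
$$W=-\Gamma+s\sum_{v\notin S}x_v\varphi(x_v)-s\sum_{v\in S}x_v\psi(x_v)=\tilde O(\sqrt Z+1/n).$$

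**Step 1. One-point functions.** Let $N_v=\langle\eta_v\rangle$. By (6.11),
$$\mathcal A\eta_v=x_v-r\eta_v+O(x_v^2)+\tilde O(\sqrt Z+1/n)\,\eta_v .$$
By (6.12), $(r-P)N=\mathbf 1/(rn)+\mathrm{err}$, where $|\mathrm{err}_v|\le\tilde O(n^{-1/5})\max N+O(n^{-30})$. The maximum principle gives $\max N\le C/n$. Consequently,
$$\langle1\rangle\le C,\qquad\langle Z\rangle\le C\sigma^2/n,\qquad\langle\sqrt Z\rangle\le C\sigma/\sqrt n .\tag{6.14}$$

We now bound the error in Euclidean norm. By the Cauchy–Schwarz inequality,
$$\sum_v\big\langle\eta_v(\sqrt Z+1/n)\big\rangle^2\le\max N\cdot\big\langle2k(Z+n^{-2})\big\rangle=\tilde O(\sigma^2n^{-2}+n^{-3}).$$
Also $\langle x_v^2\rangle\le\tilde O(n^{-2})+2\langle\xi_v^2\rangle$, and this vector has norm $\tilde O(n^{-3/2}+\sigma^2/n)$. Thus $|\mathrm{err}|=\tilde O(n^{-6/5})$. With $N_*=1/(rsn)$, we deduce that for every vector $b$,
$$\langle b\cdot\eta\rangle=N_*\sum_ub_u+\tilde O(n^{-6/5})\,|b| .\tag{6.15}$$

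**Step 2. Two-point functions.** Let $B$ be a symmetric matrix with zero diagonal such that $|B_{uv}|\le C\sqrt{z_uz_v}$ and $|(B\mathbf 1)_u|\le C\sigma\sqrt{z_u}$. We claim that $f=\eta^TB\eta$ satisfies
$$\langle f\rangle=\tilde O(n^{-1/5})\,\sigma^2/n .\tag{6.16}$$
We have $\nabla_vf=2(B\eta)_v=\tilde O(\sqrt{z_vZ})$. Also $\sum_{v\notin S}(B\eta)_v=(B\mathbf 1)\cdot\eta-f=\tilde O(\sigma\sqrt Z)$. In (6.11) we use $\varphi(x_v)=\varphi_k+O(|\xi_v|)$ and $\psi(x_v)=1+\tilde O(n^{-1/2})$, and obtain
$$\mathcal Af=-2rf+\tilde O\big(n^{-1/5}Z+\sigma\sqrt Z/n\big).$$
The claim follows from (6.12) and (6.14).

Call a function *negligible* if its bracket $\langle\cdot\rangle$ is $o(\sigma^2/n)$, and write $\simeq$ for equality up to such a term.

First take $B_{uv}=\Delta_{uv}^2+\Delta_{vu}^2$. Since $\Xi\le k\,\eta^TB\eta$, we get $\langle\Xi\rangle=\tilde O(n^{-1/5})\sigma^2/n$. By the Cauchy–Schwarz inequality, every term $\tilde O(\sqrt{\Xi Z})$ is negligible. Note also that $D^2\le k\Xi$.

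Next take for $B$ the off-diagonal parts of $\Delta^T\Delta$ and of $\Delta^2+(\Delta^T)^2$. They satisfy the hypotheses because $\Delta\mathbf 1=0$ and $\Delta^T\mathbf 1=\gamma$. The diagonal parts are treated by (6.15). So is the vector $\Delta^T\gamma$, which has sum zero and norm at most $\sigma^2$. We obtain
$$\langle|\xi|^2\rangle=N_*\delta+o(\sigma^2/n),\qquad\langle\xi\cdot\xi'\rangle=N_*\operatorname{tr}\Delta^2+o(\sigma^2/n),\qquad\xi\cdot\gamma\simeq0 .\tag{6.17}$$

**Step 3. Expansion of $\mathcal A\mu$.** Let $s'=s(n-1)/n$. We have
$$\mu(S\cup v)-r\mu(S)=-s'(1+sx_v-s\xi_v)\quad\text{for }v\notin S,$$
$$r\mu(S\setminus v)-\mu(S)=s'(1+sx_v-s\xi_v)\quad\text{for }v\in S.$$
Therefore
$$\mathcal A\mu=s'\Big(-\Gamma+s\sum_{v\notin S}\varphi(x_v)\xi_v-s\sum_{v\in S}\psi(x_v)\xi_v\Big).$$
In the relevant range, both $\varphi'$ and $-\psi'$ are at least $1-\tilde O(n^{-1/2})$. Hence
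$$\mathcal A\mu\ge-a_k\Gamma-a'_kD+s^2|\xi|^2-\tilde O(n^{-1/2})Z,\tag{6.18}$$
where
$$a_k=s'(1-s\varphi_k)=s+\tilde O(1/n),\qquad a'_k=ss'(\varphi_k+\psi_k)=s^2+\tilde O(1/n).$$

**Step 4. Removing the linear terms.** Let $\bar{\mathcal A}$ be the operator (6.11) with $\varphi_k,\psi_k$ in place of $\varphi(x_v),\psi(x_v)$. Adding $v$ to $S$ increases $\Gamma$ by $\gamma_v$ and $D$ by $\xi_v+\xi'_v$. For $f=\alpha_k\Gamma+\beta_kD$, it follows that
$$\bar{\mathcal A}f=\big((\mathcal T_1\alpha)_k+\varphi_k\beta_{k+1}\big)\Gamma+(\mathcal T_2\beta)_kD,$$
where
$$(\mathcal T_j\alpha)_k=\varphi_k\big((n-k-j)\alpha_{k+1}-r(n-k)\alpha_k\big)+\psi_k\big(r(k-j)\alpha_{k-1}-k\alpha_k\big).$$
For $j\le k\le k_0$, the off-diagonal coefficients of $\mathcal T_j$ are nonnegative and its row sums are $-jr+\tilde O(1/n)$. So $\mathcal T_j$ is strictly diagonally dominant, and its inverse is bounded in the supremum norm.

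Let $\alpha_*=s/r$ and $\beta_*=s^2/(2r)$, and use these as boundary values. We solve first for $\beta$ and then for $\alpha$, recalling that $D=0$ when $k=1$. This gives $\alpha_k=\alpha_*+\tilde O(1/n)$ and $\beta_k=\beta_*+\tilde O(1/n)$ such that
$$\bar{\mathcal A}f=-a_k\Gamma-a'_kD\qquad(1\le k\le k_0).$$
Since $\sum_uf(\{u\})=0$, (6.12) gives $\mathcal Af\simeq0$. Hence
$$-a_k\Gamma-a'_kD\simeq-(\mathcal A-\bar{\mathcal A})f.$$

We evaluate the right side with the first line of (6.11). The sum over $v\in S$ is $\tilde O(\sqrt{\Xi Z})$, so it is negligible. For $v\notin S$, set $t_v=\sqrt Z+|\gamma_v|+|\xi_v|+|\xi'_v|$. Then
$$\varphi(x_v)-\varphi_k=\xi_v\big(1+\tilde O(|\xi_v|+1/n)\big),$$
$$f(S\cup v)-rf(S)=-s(\alpha_*\Gamma+\beta_*D)+\alpha_*\gamma_v+\beta_*(\xi_v+\xi'_v)+\tilde O(t_v/n).$$
The error terms add up to
$$\tilde O\Big(\sum_v|\xi_v|\,(|\xi_v|+1/n)\,t_v\Big)=\tilde O\big(\sigma Z+Z/\sqrt n+\sigma\sqrt Z/n\big),$$
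which is negligible by (6.14).

In the main terms we use $\sum_{v\notin S}\xi_v=\Gamma-D$ and extend the other sums to all $v$. The added terms, and those containing $D$, are $\tilde O(\sqrt{\Xi Z})$. Thus
$$(\mathcal A-\bar{\mathcal A})f\simeq-s\alpha_*\Gamma^2+\alpha_*\,\xi\cdot\gamma+\beta_*\big(|\xi|^2+\xi\cdot\xi'\big).$$
We combine this with (6.17), (6.18) and $\operatorname{tr}\Delta^2\le\delta$:
$$\langle\mathcal A\mu\rangle\ge\frac{s^2}{r}\langle\Gamma^2\rangle+s^2\Big(1-\frac1r\Big)N_*\delta-o(\sigma^2/n).$$
The total jump rate from $\{u\}$ is at most $1+r(1+\gamma_u)\le3r$. The first holding time alone therefore gives $\langle\Gamma^2\rangle\ge|\gamma|^2/(3r^2n)$. So $\langle\mathcal A\mu\rangle\ge c\sigma^2/n$, and (6.13) concludes this case.

#### Case 3: $0<\delta<n^{-20}$

Let $t_0=n^{-10}$. For $0\le t\le t_0$, the matrix $P_t=\bar P+t\Delta/\|\Delta\|$ is stochastic with zero diagonal. Let $g(t)$ be $\rho(K_n)$ minus the fixation probability for $P_t$. Case 2 applies to $P_{t_0}$, so $g(t_0)\ge ct_0^2/n$.

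We have $g(0)=0$ and $g'(0)=0$. Indeed, the differential of $\rho$ at $\bar P$ is invariant under relabeling of the vertices, and the average of $\Delta$ over all relabelings is zero.

On $K_n$, the drift of $k$ in a non-absorbing state is
$$k(n-k)\Big(\frac r{n-1+sk}-\frac1{n-1+s(k-1)}\Big)\ge c.$$
For $P_t$ it differs from this by $O(n^{3/2}t_0)$. The expected absorption time is therefore at most $Cn$ from every state. Equivalently, the generator restricted to the transient states has an inverse of supremum norm at most $Cn$.

The $j$-th derivative in $t$ of the generator has norm at most $Cn^{1+j/2}$ for $j\le3$. Differentiating the equation $\mathcal LF=0$ three times gives $|g'''|\le Cn^{15/2}$ on $[0,t_0]$. By Taylor's formula,
$$\Big|\frac{g(t)}{t^2}-\frac{g''(0)}2\Big|\le Cn^{-5/2}\qquad(0<t\le t_0).$$
Comparing $t=\sqrt\delta$ with $t=t_0$ gives $g(\sqrt\delta)\ge c\delta/n$. The case $\delta=0$ is trivial. ∎
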